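# Minimax estimation of sparse conditional densities faster than exhaustive search, for every design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ independent copies of $(X,Y)\in[0,1]^d\times[0,1]^q$. The conditional density of $Y$ given $X$ is $s$-Hölder and involves only $r$ unknown covariates. The optimal rate is attained by examining all $d^r$ candidate subsets, while the known faster methods need assumptions on the design or on the shape of the target. We prove that exhaustive search can be avoided without such assumptions and without any loss in the rate. Let $r\ge2$ and $s<(r+q)/2$, and let $\log d$ be at most a small power of $n$. We construct an estimator whose integrated squared risk has the minimax order $n^{-2s/(2s+r+q)}$ under every distribution of $X$, and which needs $d^{cr}\,\mathrm{poly}(n)$ operations with $c<1$. The exponent is about $0.95\,r$ when $r/s$ is large, and decreases to about $3r/4$ if a slower polynomial rate is accepted. In contrast, under the Strong Exponential Time Hypothesis, no method that selects $r$ covariates achieves a polynomial rate in time $d^{r-\varepsilon}\mathrm{poly}(n)$. Our results also cover regression and the distribution-free agnostic learning of juntas.

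**Keywords:** *Conditional density, Sparsity, Minimax rates, Computational complexity, Multiple kernel learning.*

## 1 Introduction

### 1.1 Motivations

Let $(X_i,Y_i)$, $i\in\{1,\dots,n\}$, be i.i.d. with $X_i\in[0,1]^d$ and $Y_i\in[0,1]^q$. We write $P_X$ for the law of $X$, called the design, and $f(x,\cdot)$ for the density of $Y$ given $X=x$. Errors are measured by
$$\|g\|^2=\iint g(x,y)^2\,dP_X(x)\,dy .$$
Suppose that $f$ has smoothness $s$ and depends on only $r$ of the $d$ covariates. If these covariates were known, the optimal rate would be $n^{-2s/(2s+r+q)}$.

Statistically, not knowing them costs little. This was shown in various forms by Hall et al. (2004), Efromovich (2010) and Shen and Ghosal (2016), and for regression by Comminges and Dalalyan (2012) and Yang and Tokdar (2015). These methods optimize or average over subsets or bandwidth vectors, and come with no running time better than $d^r$.

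Greedy algorithms were designed to avoid this search, starting with the Rodeo of Lafferty and Wasserman (2008). For conditional densities, Nguyen, Lacour and Rivoirard (2021) obtain a nearly optimal adaptive pointwise rate in $O(dn\log n)$ operations. Their theorem is for fixed $d$. It requires a design density that is bounded below and estimable at a nearly parametric rate, and a monotonicity condition on the derivatives of the bias. Guarantees for greedy trees also rest on structural conditions (Xu et al., 2026), and such trees fail on pure interactions (Tan et al., 2024). In parametric models, Yang et al. (2019) find pairwise interactions in subquadratic time under restricted strong convexity.

The same obstacle is known in learning theory as the problem of learning *juntas*, that is, Boolean functions of $r$ out of $d$ variables. Polynomial time is believed to be impossible (see Vardi, 2026, for recent evidence), so the question concerns the exponent of $d$. Mossel et al. (2004) lowered it from $r$ to about $0.7r$. Valiant (2015) reached $0.6r$ without noise and $0.8r$ with noise. These results assume the uniform design, and they do not give optimal rates of convergence.

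### 1.2 Objectives, methodology and contributions

We ask whether the minimax rate can be attained in substantially fewer than $d^r$ operations when nothing is assumed except sparsity and smoothness. The answer is yes whenever $s<(r+q)/2$. This is exactly the range in which the optimal rate is slower than $n^{-1/2}$.

- Theorem 1 gives an estimator that attains the minimax rate, with no logarithmic factor, under every design, in $d^{cr}\mathrm{poly}(n)$ operations with $c<1$. The covariates may be discrete, singular or arbitrarily dependent. Within a range fixed by the computational budget, the estimator adapts to the smoothness and to the number of relevant covariates.
- Theorem 2 is the counterpart for juntas, with an arbitrary design and arbitrary label noise.
- Proposition 2 shows that, under a standard complexity hypothesis, no estimator based on selecting $r$ covariates can be this fast. Optimal estimation is then strictly easier than variable selection.

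We know of no earlier result that combines the minimax rate with a running time $d^{cr}\mathrm{poly}(n)$, $c<1$, over a full sparse Hölder class, even for the uniform design.

Our algorithmic tool is the approximate search for large inner products of Valiant (2015), as refined by Karppa et al. (2018); see also Chen (2020). It finds a subset whose score is within a factor $G$ of the best one, where $G$ is a power of $n$. Inside a greedy or boosting scheme, such a factor would enter the risk bound. Our contribution is a convex relaxation in which $G$ multiplies only a second-order term, together with a normalization of the kernels that makes this term negligible for every design.

Other ingredients are borrowed. Lanckriet et al. (2004) learn signed combinations of kernel matrices on labelled and unlabelled points under a positivity constraint. Ying and Campbell (2010) analyse kernel learning through Rademacher chaoses. Our iteration is of the approachability type (Blackwell, 1956), with an approximate oracle in the spirit of Kakade et al. (2009). The use of weaker relaxations to save time is studied by Chandrasekaran and Jordan (2013).

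The results concern asymptotic complexity. The procedure uses fast matrix multiplication and has a large polynomial cost in $n$, so we do not propose it for practical use.

### 1.3 Plan of the paper and notation

Section 2 describes the procedure and Section 3 states the results. Section 4 contains the proofs. The Appendix recalls two classical lemmas and analyses the search routine.

We use the following notation:

- $j:k$ is the set $\{j,\dots,k\}$, and $x_a$ is the restriction of $x$ to a tuple of indices $a$;
- $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_F$ are the Frobenius inner product and norm, and $P\circ Q$ is the entrywise product;
- $K\preceq K'$ means that $K'-K$ is positive semidefinite, and $\Sigma_+$ is the positive part of a symmetric matrix $\Sigma$;
- $K^\circ$ is the *hollow* version of $K$, obtained by setting its diagonal to zero.

Throughout, $d\ge r\ge2$, and $n\ge4$ is even.

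## 2 Estimation procedure

The inputs are an upper bound $r$ on the number of relevant covariates, an upper bound $M$ on $f$, and a parameter $\gamma\in(0,1/2)$ that sets the computational budget.

### 2.1 Kernel rule

We first pass to a regression problem by a classical device (Hastie et al., 2009, Section 14.2.4). Draw independent labels $Z_i$, uniform on $\{-\frac12,\frac12\}$. Let $\tilde Y_i=Y_i$ if $Z_i=\frac12$, and let $\tilde Y_i$ be an independent uniform point of $[0,1]^q$ otherwise. Then $W_i=(X_i,\tilde Y_i)$ has density $(1+f)/2$ with respect to $dP_X\,dy$, and
$$\eta(w):=\mathbb E[Z_i\mid W_i=w]=\frac{f(w)-1}{2(f(w)+1)},\qquad f=\frac{1+2\eta}{1-2\eta}.\tag{2.1}$$
We estimate $\eta$ with the loss $\ell(z,u)=(z-u)^2/4$.

For $j\ge0$, partition $[0,1]^l$ into dyadic cubes of side $2^{-j}$. If $z$ lies in the cube with lower corner $c$, let $\psi_j(z)$ be the vector of all monomials in $2^j(z-c)$ of degree at most $r+q$ in each variable, divided by $(r+q+1)^{l/2}$. Thus $\|\psi_j(z)\|_2\le1$. Set
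$$\mathsf k_j(z,z')=\mathbf 1\{z\text{ and }z'\text{ lie in the same cube}\}\,\langle\psi_j(z),\psi_j(z')\rangle,$$
with $\mathsf k_j=1$ when $l=0$.

Fix a number of covariates $k\in0:r$ and a resolution $J\in0:\lfloor\log_2n\rfloor$. A $k$-tuple of covariates is split into two halves $(a,b)\in\mathcal A\times\mathcal B$, where $\mathcal A=(1:d)^{\lfloor k/2\rfloor}$ and $\mathcal B=(1:d)^{\lceil k/2\rceil}$. Put
$$G=2\big((J+1)n^2\big)^{\gamma},\qquad\Lambda=2+r\log d.\tag{2.2}$$
At level $j\in0:J$, the space of the variables $(x_b,y)$ contains $H_j=2^{j(\lceil k/2\rceil+q)}$ cubes. For such a cube $C$, let $n_C$ be the number of $i\in1:n$ with $(X_{i,b},\tilde Y_i)\in C$. Define the weights
$$\beta_C=\frac1{1+H_jn_C/n},\qquad\mu_j=\frac1{2(J-j+1)^2\,(1+G\Lambda H_j^{-1/2})},$$
and the $n\times n$ matrices
$$P_a^j(i,i')=\mathsf k_j(X_{i,a},X_{i',a}),\qquad Q_b^j(i,i')=\mu_j\,\beta_{C}\,\mathsf k_j\big((X_{i,b},\tilde Y_i),(X_{i',b},\tilde Y_{i'})\big),$$
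where $C$ is the cube containing $(X_{i,b},\tilde Y_i)$. The kernel matrix of the tuple $(a,b)$ is
$$K_{ab}=\sum_{j=0}^JP_a^j\circ Q_b^j.\tag{2.3}$$

### 2.2 Selection of the kernel

#### 2.2.1 Heuristic minimax arguments

This paragraph is not used in the proofs. Consider a regular design and a histogram kernel $K$ of bandwidth $h$ in $D$ variables. For a vector of residuals $e$, call $e^\top Ke$ the score. Under pure noise, the score has mean of order $\operatorname{tr}K=n$ and fluctuations of order $\|K^\circ\|_F\approx nh^{D/2}$.

A signal of squared norm $\epsilon^2$ raises the score by $n^2h^D\epsilon^2$. It is worth estimating when $\epsilon^2\ge1/(nh^D)$, that is, when this increase is of order $n$. It can be detected long before that. This is the familiar gap between testing and estimation (Ingster and Suslina, 2003).

An approximate search may return a subset whose score is raised by only $n/G$, which is useless on its own. We keep its kernel nonetheless, remove the diagonal and multiply by $\pm G$. Positivity is imposed only on the final average of these matrices, after a fixed diagonal has been added. The mean of the noise score keeps its order, and only the fluctuations are multiplied by $G$. Nothing is lost as long as $G\|K^\circ\|_F\ll n$.

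For a general design, $\|K^\circ\|_F$ can be of order $n$. Dividing by the cell counts would repair this, but would destroy the product form (2.3) on which the fast search depends. The weights $\beta_C$ divide by the counts of only half of the variables. They preserve the product form, give $\|K\|_F\le nh^{D/4}$ for every design, and cost only a factor 2 in the squared kernel norm of the target.

#### 2.2.2 The hollow kernel procedure

A *model* $\theta=(k,J,A)$ consists of a family (2.3) and a radius $A\in1:n$. Let $\Theta$ be the set of models. Only the first half of the labels is used. For $g\in[-1,1]^n$, let
$$\mathcal L_1(g)=\frac2n\sum_{i\le n/2}\ell(Z_i,g_i).$$

> **Algorithm 1** (fit of the model $\theta$)
>
> 1. *Initialization:* $\Sigma_0=0$, $T=9n^3$, $\lambda=1/(3n^3)$.
> 2. *For* $t=1,\dots,T$:
>    - (a) Compute $\Gamma_t\succeq0$ with $\|\Gamma_t-(\Sigma_{t-1})_+\|_F\le1$.
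>    - (b) Using Lemma 3 with failure probability $1/(nT|\Theta|)$, look for $(a_t,b_t)$ such that
>    $$G\,|\langle\Gamma_t,K^\circ_{a_tb_t}\rangle|\ge\max_{a,b}|\langle\Gamma_t,K^\circ_{ab}\rangle|.\tag{2.4}$$
>    Set $V_t=\pm GK^\circ_{a_tb_t}$, with the sign that makes $\langle\Gamma_t,V_t\rangle\ge0$.
>    - (c) Compute $g^{(t)}\in[-1,1]^n$ minimizing $\mathcal L_1(g)+\lambda A^{-2}g^\top\Gamma_tg$ up to an additive error $1/n$.
>    - (d) Set $\Delta_t=A^{-2}g^{(t)}g^{(t)\top}-\mathrm{Id}-V_t$ and $\Sigma_t=\Sigma_{t-1}+\Delta_t$.
> 3. *Output:* $\hat g_\theta=T^{-1}\sum_{t=1}^Tg^{(t)}$.

We then select
$$\hat\theta\in\operatorname*{arg\,min}_{\theta\in\Theta}\Big\{\mathcal L_1(\hat g_\theta)+\frac{9A_\theta}{\sqrt n}\Big\}.\tag{2.5}$$

The estimator is computed point by point. Draw an index $\iota$ uniformly in $(n/2+1):n$. Given an evaluation point $w$, replace $W_\iota$ by $w$, run the above steps, and let $\hat\eta(w)$ be the $\iota$-th coordinate of $\hat g_{\hat\theta}$. Finally, project $\hat\eta(w)$ onto $[-\frac12,\frac{M-1}{2(M+1)}]$ and apply the second formula of (2.1). The result is $\hat f(w)\in[0,M]$.

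## 3 Theoretical results

### 3.1 Sparsity and smoothness classes of functions

**Definition 1.** The Hölder ball $\mathcal H_D(s,L)$ consists of the functions on $[0,1]^D$ whose partial derivatives of order at most $\lceil s\rceil-1$ are bounded by $L$, those of order $\lceil s\rceil-1$ being $(s-\lceil s\rceil+1)$-Hölder with constant $L$.

**Definition 2.** The class $\mathcal C(r_0,s,L,M)$ consists of the conditional densities $f(x,y)=f_{\mathcal R}(x_{\mathcal R},y)$ such that $\mathcal R\subset1:d$ has $r_0$ elements, $f_{\mathcal R}\in\mathcal H_{r_0+q}(s,L)$ and $0\le f_{\mathcal R}\le M$.

### 3.2 Model of computation and range of the inputs

We make no assumption on $P_X$. We count arithmetic operations on real numbers, comparisons and random draws, and we do not carry out a rounding analysis.

Let $\omega\in[2,3]$ and $\alpha\in(0,1/2]$ be numbers with the following properties, for every $\varepsilon>0$:

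- two $R\times R$ matrices can be multiplied in $O(R^{\omega+\varepsilon})$ operations;
- an $R\times\lceil R^\alpha\rceil$ matrix and an $\lceil R^\alpha\rceil\times R$ matrix can be multiplied in $O(R^{2+\varepsilon})$ operations.

The values $\omega=2.372$ and $\alpha=0.32$ are valid by Vassilevska Williams et al. (2024). The recent preprints of OpenAI (2026) and Uznański (2026) give $\omega=9/4$ and $\alpha=1/2$; see also Amanov et al. (2026). Our numerical examples use the latter values. Set
$$\kappa(\gamma)=\min\Big\{\frac1{1+\alpha\gamma},\ \frac{\omega}{2(1+\gamma)}\Big\}<1 .$$
We fix any $\kappa\in(\kappa(\gamma),1)$ and define
$$\mathsf e=r-2(1-\kappa)\lfloor r/2\rfloor<r .$$
Thus $\mathsf e=\kappa r$ for even $r$, and $\mathsf e=\kappa r+1-\kappa$ for odd $r$.

### 3.3 Main result

**Theorem 1.** *Let $\gamma\in(0,1/2)$.*

*(i) For each $w$, the value $\hat f(w)$ is computed in at most $Cn^{C_0}d^{\mathsf e}$ operations. Here $C_0$ is an absolute constant and $C$ depends only on $r,q,\gamma,\kappa$.*

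*(ii) Let $r_0\in0:r$, $D=r_0+q$, $0<s<D/2$ and $D'=\max(3D/4,2s)$. For every design $P_X$ and every $f\in\mathcal C(r_0,s,L,M)$,*
$$\mathbb E\|\hat f-f\|^2\le C\left[n^{-\frac{2s}{2s+D}}+\Big(\frac{\log d\,(\log n)^4}{n^{1-2\gamma}}\Big)^{\frac{2s}{2s+D'}}\right].\tag{3.1}$$

*(iii) If moreover*
$$\gamma<\gamma^*:=\frac{\min(D/4,\ D-2s)}{2(2s+D)}\qquad\text{and}\qquad\log d\le n^{\gamma^*-\gamma},$$
*then*
$$\sup_{P_X}\ \sup_{f\in\mathcal C(r_0,s,L,M)}\mathbb E\|\hat f-f\|^2\le C\,n^{-\frac{2s}{2s+r_0+q}}.\tag{3.2}$$

*In (ii) and (iii), $C$ depends only on $r,q,s,L,M,\gamma$.*

For $L,M>1$, the rate (3.2) cannot be improved, even with unlimited computation, a uniform design and a known set $\mathcal R$. In that case $f_{\mathcal R}$ is an ordinary density on $[0,1]^D$. The classical lower bound (Tsybakov, 2009, Chapter 2) then applies, with bumps whose integral in $y$ vanishes.

The estimator does not depend on $\mathcal R$, $r_0$, $s$ or $L$. It is minimax simultaneously on all classes with $\gamma^*>\gamma$. Since $\gamma^*>0$ whenever $s<D/2$, exhaustive search is beaten for every such $s$ and every $r\ge2$. Two choices of $\gamma$ illustrate the theorem.

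- With $\gamma=1/9$, the estimator is minimax as soon as $D>16s$. Since $\kappa(\gamma)=18/19$, we may take $\kappa=0.95$.
- As $\gamma\to1/2$, $\kappa(\gamma)$ tends to $\omega/3=3/4$. The bound (3.1) remains a negative power of $n$, up to logarithms of $n$ and $d$.

With the 2024 values of $\omega$ and $\alpha$, these two numbers become $0.97$ and $0.791$.

**Remark 1.** With $q=0$, the same proof gives Theorem 1 for a sparse Hölder regression function $\eta(x)=\mathbb E[Z\mid X=x]$ with $|Z|\le1/2$. The estimator is then $\hat\eta$.

**Remark 2.** Our relaxation is convex, and $n^{-1/2}$ is the known limit for convex aggregation of many candidates (Tsybakov, 2003). This explains the restriction $s<D/2$. We do not know whether the minimax rate can be attained faster than by exhaustive search when $s\ge D/2$.

The same procedure applies to classification. An $r$-junta is a function $\{0,1\}^d\to\{-1,1\}$ that depends on at most $r$ coordinates.

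**Theorem 2.** *Let $(X,Z)$ have an arbitrary law on $\{0,1\}^d\times\{-1,1\}$, and let $\gamma\in(0,1/2)$. From $n$ observations one can build a randomized classifier $\hat h$, evaluated in at most $C_{\gamma,\kappa}\,n^{C_0}d^{\mathsf e}$ operations, such that*
$$\mathbb P(\hat h(X)\ne Z)\le\min_{h\ r\text{-junta}}\mathbb P(h(X)\ne Z)+C\sqrt{\frac{2^r+2^{3r/4}\,n^{2\gamma}\,r\log d}{n}},$$
*where $C$ is an absolute constant.*

Take $\gamma=1/9$ and $r\ge C'\log(\epsilon^{-1}\log d)$, where $\epsilon\le1/4$ and $C'$ is large enough. Then an excess error $\epsilon$ is reached with $O(2^r/\epsilon^2)$ observations and $\kappa=0.95$. This number of observations is necessary even when the relevant variables are known.

As $\gamma\to1/2$, we obtain for every design and every noise the exponent $\omega r/3+O(1)$ that Valiant (2015) obtained for the uniform design and random label noise. If the sample size is of no concern, one could also reach this exponent by boosting the algorithm of Karppa et al. (2018).

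### 3.4 Algorithm complexity

The running times in Theorems 1 and 2 come from the following bound.

**Proposition 1.** *Given the matrices $P_a^j$ and $Q_b^j$, Algorithm 1 needs at most $C_{\gamma,\kappa}\,n^{C_1}d^{\mathsf e}$ operations, where $C_1$ is an absolute constant.*

An exponent proportional to $r$ is to be expected. Let $X$ be uniform on $\{0,1\}^d$, let $Z\in\{-1,1\}$ be a noisy parity of $r$ coordinates, and draw $Y$ from the density $1+Z(2y-1)$. The conditional density of $Y$ is then a sparse polynomial, and any consistent estimator of it predicts the parity. For this task we know of no algorithm with an exponent below $\omega r/3$.

Our estimator combines many subsets and does not designate the relevant covariates. The next result shows that this is necessary. It uses the Strong Exponential Time Hypothesis (SETH; Impagliazzo and Paturi, 2001) in its randomized form: for every $\varepsilon>0$ there is $l$ such that no bounded-error algorithm decides $l$-SAT on $v$ variables in time $O(2^{(1-\varepsilon)v})$. Here algorithms are ordinary programs that read the binary digits of the data.

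**Proposition 2.** *Let $q=1$, $s>0$, $M\ge2$, and let $L$ be large enough. Under SETH, there are no constants $\varepsilon,c,C>0$ and no randomized algorithm running in time $O(d^{r-\varepsilon}n^C)$ that returns a set $\hat{\mathcal R}$ of at most $r$ covariates with*
$$\sup_{P_X}\ \sup_{f\in\mathcal C(r,s,L,M)}\mathbb E\inf_g\|f-g(x_{\hat{\mathcal R}},y)\|^2=O(n^{-c})\qquad\text{for all }d\le n^{\log n}.$$

The range $d\le n^{\log n}$ is covered by Theorem 1(iii) for large $n$.

## 4 Proofs

### 4.1 Notations

We work in a setting that covers both theorems. The pairs $(W_i,Z_i)$ are i.i.d., and $(W,Z)$ is an independent copy. For each $z$, the loss $\ell(z,\cdot):[-1,1]\to[0,1]$ is convex and 1-Lipschitz.

Consider a family $(K_{ab})$ of the form (2.3), computed from $W_1,\dots,W_n$, with $|\mathcal A||\mathcal B|\le d^r$. Let $G$ and $\Lambda$ be as in (2.2). We call the family *admissible* if:

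- (K1) each $K_{ab}$ is positive semidefinite, with diagonal entries at most 1;
- (K2) $\|K_{ab}\|_F\le n/(G\Lambda)$;
- (K3) permuting the $W_i$ permutes the rows and columns of each $K_{ab}$ in the same way.

A model $\theta$ is an admissible family together with a radius $A\ge1$. Its *relaxed class* is
$$\mathcal F_\theta=\Big\{g\in[-1,1]^n:\ gg^\top\preceq A^2(2\,\mathrm{Id}+V)\ \text{ for some }V\in\operatorname{conv}\{\pm GK_{ab}^\circ\}\Big\}.$$
It contains $0$. A vector $g\in[-1,1]^n$ is *represented* by $\theta$ if $gg^\top\preceq A^2K_{ab}$ for some $(a,b)$. A function $g$ is represented by $\theta$ if the vector $(g(W_i))_{i\le n}$ is represented almost surely.

We write $\mathcal L_2(g)=\frac2n\sum_{i>n/2}\ell(Z_i,g_i)$. Let $\mathcal E$ be the event that (2.4) holds for all $t$ and all $\theta\in\Theta$. Each search uses fresh randomness, so $\mathbb P(\mathcal E^c)\le1/n$.

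### 4.2 Main steps of the proof

Proposition 3 describes the kernels. Proposition 4 shows that Algorithm 1 fits the data as well as exhaustive search while staying in the relaxed class. Proposition 5 shows that the relaxed class is statistically no larger than the ball of a single kernel.

**Proposition 3.** *The families of Section 2.1 are admissible. Moreover, let $g=\sum_{j=0}^Jg_j$ be a function of $(x_a,x_b,y)$. Suppose that on each dyadic cube of side $2^{-j}$ we have $g_j=\langle\vartheta,\psi_j\rangle$, where $\vartheta$ depends on the cube and $\|\vartheta\|_2\le c_j$. Then $\mathbf g=(g(W_i))_{i\le n}$ satisfies*
$$\mathbf g\mathbf g^\top\preceq\Big(2\sum_{j=0}^J\mu_j^{-1}2^{j(k+q)}c_j^2\Big)K_{ab}.$$

**Proposition 4.** *On $\mathcal E$, for every $\theta$, we have $\hat g_\theta\in\mathcal F_\theta$, and $\mathcal L_1(\hat g_\theta)\le\mathcal L_1(g)+2/n$ for every vector $g$ represented by $\theta$.*

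**Proposition 5.** *If the function $g$ is represented by a model $\theta\in\Theta$, then*
$$\mathbb E\,\ell(Z,\hat\eta(W))\le\mathbb E\,\ell(Z,g(W))+\frac{9A_\theta}{\sqrt n}+2\sqrt{\frac{\log|\Theta|}n}+\frac4n.$$

### 4.3 Proof of Theorem 1

For each model, the matrices $P_a^j$ and $Q_b^j$ are built in $O(d^{\lceil r/2\rceil}n^3)$ operations. We have $\lceil r/2\rceil\le\mathsf e$ because $\kappa>1/2$, and $|\Theta|\le(r+1)n^2$. Part (i) therefore follows from Proposition 1.

We turn to (ii). The map $u\mapsto(1+2u)/(1-2u)$ is $(1+M)^2$-Lipschitz on $[-\frac12,\frac{M-1}{2(M+1)}]$, and this interval contains the range of $\eta$. The density of $W$ with respect to $dP_X\,dy$ is at least $1/2$. Hence
$$\mathbb E\|\hat f-f\|^2\le2(1+M)^4\,\mathbb E(\hat\eta(W)-\eta(W))^2=8(1+M)^4\big[\mathbb E\,\ell(Z,\hat\eta(W))-\mathbb E\,\ell(Z,\eta(W))\big].\tag{4.1}$$

*Choice of the model.* Let $\nu=n^{1-2\gamma}/(\log d\,(\log n)^4)$. The risk never exceeds $M^2$, so we may assume that $n$ and $\nu$ exceed any given constant. Let $J$ be the largest integer such that
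$$2^J\le\min\big(n^{1/(2s+D)},\ \nu^{1/(2s+D')}\big).\tag{4.2}$$
Then $J\le\log_2n$, and we may assume that $J$ exceeds any given constant. Take $k=r_0$, and let $(a,b)$ enumerate $\mathcal R$.

*Approximation.* The map $u\mapsto(u-1)/(2u+2)$ has bounded derivatives of all orders on $[0,\infty)$. So $\eta$, as a function of $(x_a,x_b,y)$, belongs to $\mathcal H_D(s,C)$. Let $\eta_j$ be equal, on each cube of side $2^{-j}$, to the Taylor polynomial of $\eta$ of degree $\lceil s\rceil-1$ at the lower corner. Then $\|\eta-\eta_j\|_\infty\le C2^{-js}$. Since $|\eta|\le1/2$ and $J$ is large, we have $|\eta_J|\le1$.

Write $\eta_J=\sum_{j\le J}g_j$, with $g_0=\eta_0$ and $g_j=\eta_j-\eta_{j-1}$. On each cube of side $2^{-j}$, the function $g_j$ is a polynomial of degree at most $r+q$, bounded by $C2^{-js}$. All norms on the space of such polynomials on the unit cube are equivalent. Therefore Proposition 3 applies with $c_j=C2^{-js}$.

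We have $H_j\ge2^{jD/2}$, $D>2s$ and $G\Lambda(J+1)^3\le Cn/\nu$. The factor in Proposition 3 is thus at most
$$C\sum_{j=0}^J(J-j+1)^2\Big(2^{j(D-2s)}+G\Lambda\,2^{j(3D/4-2s)}\Big)\le C\Big(2^{J(D-2s)}+\frac n\nu\,2^{J(D'-2s)}\Big)\le Cn\,2^{-4Js},$$
where the last step uses (4.2). Hence $\eta_J$ is represented by a model of $\Theta$ with $A\le1+C\sqrt n\,2^{-2Js}$.

*Conclusion.* We have $\mathbb E\,\ell(Z,\eta_J(W))-\mathbb E\,\ell(Z,\eta(W))\le\frac14\|\eta_J-\eta\|_\infty^2$. Proposition 5 and (4.1) give
$$\mathbb E\|\hat f-f\|^2\le C\Big(2^{-2Js}+\sqrt{\frac{\log n}n}\Big).$$
This proves (3.1), by the definition of $J$ and because $2s/(2s+D)<1/2$.

For (iii), note that $1-2\gamma^*=(2s+D')/(2s+D)$. The assumptions give
$$\nu\ge n^{1-2\gamma^*}\,\frac{n^{\gamma^*-\gamma}}{(\log n)^4}\ge C^{-1}n^{1-2\gamma^*}.$$
So the second term of (3.1) is at most a constant times the first. ∎

### 4.4 Proof of Proposition 3

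Fix $(a,b)$. A cube of level $j$ in the variables $(x_a,x_b,y)$ is a product $C'\times C$, where $C'$ is a cube in $x_a$ and $C$ is a cube in $(x_b,y)$. Moreover $\psi_j(x_a,x_b,y)=\psi_j(x_a)\otimes\psi_j(x_b,y)$.

Let $\Phi$ be the matrix whose $i$-th row has one block for each triple $(j,C',C)$, equal to
$$\sqrt{\mu_j\beta_C}\ \mathbf 1\{(X_{i,a},X_{i,b},\tilde Y_i)\in C'\times C\}\ \psi_j(X_{i,a},X_{i,b},\tilde Y_i).$$
Then $K_{ab}=\Phi\Phi^\top$. Its diagonal entries are at most $\sum_j\mu_j\le\pi^2/12<1$. This gives (K1), and (K3) holds by construction.

For (K2), we use $|\mathsf k_j|\le1$ and $\beta_Cn_C\le n/H_j$:
$$\|P_a^j\circ Q_b^j\|_F^2\le\mu_j^2\sum_C\beta_C^2n_C^2\le\mu_j^2\,\frac{n^2}{H_j}.$$
Therefore
$$\|K_{ab}\|_F\le n\sum_j\mu_jH_j^{-1/2}\le\frac n{G\Lambda}\sum_j\frac1{2(J-j+1)^2}\le\frac n{G\Lambda}.$$

Finally, $\mathbf g=\Phi v$, where the block of $v$ indexed by $(j,C',C)$ is the corresponding $\vartheta$ divided by $\sqrt{\mu_j\beta_C}$. There are $2^{j\lfloor k/2\rfloor}$ cubes $C'$, and
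$$\sum_C\beta_C^{-1}=\sum_C\Big(1+\frac{H_jn_C}n\Big)=2H_j.$$
Hence $\|v\|_2^2\le2\sum_j\mu_j^{-1}2^{j(k+q)}c_j^2$. We conclude with $\mathbf g\mathbf g^\top=\Phi vv^\top\Phi^\top\preceq\|v\|_2^2K_{ab}$. ∎

### 4.5 Proof of Proposition 4

Let $g$ be represented by $\theta$, through the pair $(a,b)$. By (K1),
$$A^{-2}gg^\top\preceq K_{ab}\preceq\mathrm{Id}+K^\circ_{ab}.$$
Since $\Gamma_t\succeq0$ and (2.4) holds,
$$A^{-2}g^\top\Gamma_tg\le\langle\Gamma_t,\mathrm{Id}+K_{ab}^\circ\rangle\le\langle\Gamma_t,\mathrm{Id}+V_t\rangle.$$
Comparing $g^{(t)}$ with $g$ in step (c), we obtain
$$\mathcal L_1(g^{(t)})+\lambda\langle\Gamma_t,\Delta_t\rangle\le\mathcal L_1(g)+\frac1n.\tag{4.3}$$

By (K2), and since $A\ge1$, $\Lambda\ge2$ and $n\ge4$,
$$\|\Delta_t\|_F\le n+\sqrt n+n/\Lambda\le2n.$$
The number $\|\Sigma_+\|_F$ is the distance from $\Sigma$ to the cone of negative semidefinite matrices. This cone contains $\Sigma_{t-1}-(\Sigma_{t-1})_+$. Using step (a), we get
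$$\|(\Sigma_t)_+\|_F^2\le\|(\Sigma_{t-1})_++\Delta_t\|_F^2\le\|(\Sigma_{t-1})_+\|_F^2+2\langle\Gamma_t,\Delta_t\rangle+4n+4n^2.$$
Summing over $t$ gives
$$\sum_{t=1}^T\langle\Gamma_t,\Delta_t\rangle\ge\tfrac12\|(\Sigma_T)_+\|_F^2-3n^2T.$$
We now average (4.3) over $t$. Since $\mathcal L_1$ is convex and $3n^2\lambda=1/n$,
$$\mathcal L_1(\hat g_\theta)+\frac\lambda{2T}\|(\Sigma_T)_+\|_F^2\le\mathcal L_1(g)+\frac2n.\tag{4.4}$$
This proves the second claim.

The vector $g=0$ is always represented. For this choice the right side of (4.4) is at most $3/2$, so $\|(\Sigma_T)_+\|_F^2\le3T/\lambda=T^2$. In particular $\Sigma_T\preceq T\,\mathrm{Id}$. By the Cauchy–Schwarz inequality and the definition of $\Sigma_T$,
$$\hat g_\theta\hat g_\theta^\top\preceq\frac1T\sum_tg^{(t)}g^{(t)\top}\preceq A^2\Big(2\,\mathrm{Id}+\frac1T\sum_tV_t\Big).$$
Hence $\hat g_\theta\in\mathcal F_\theta$. ∎

### 4.6 Proof of Proposition 5

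Put $m=n/2$, and let $\xi_1,\dots,\xi_m$ be independent uniform signs, independent of the data.

*Step 1: size of the relaxed class.* Fix the data and a model $\theta$. Let $\bar\xi\in\mathbb R^n$ be either $(\xi,0)$ or $(0,\xi)$. For every $u\in\mathcal F_\theta$,
$$\langle\bar\xi,u\rangle^2\le A^2\Big(n+G\max_{a,b}|\bar\xi^\top K^\circ_{ab}\bar\xi|\Big).$$
Each $\bar\xi^\top K^\circ_{ab}\bar\xi$ is a polynomial of degree 2 in the signs. Because the diagonal of $K_{ab}^\circ$ vanishes, its second moment is at most $2\|K_{ab}\|_F^2$. We bound the maximum by the $\ell_\Lambda$ norm and apply Lemma 1 and (K2):
$$\mathbb E_\xi\max_{a,b}|\bar\xi^\top K_{ab}^\circ\bar\xi|\le(d^r)^{1/\Lambda}\,\Lambda\sqrt2\,\frac n{G\Lambda}\le\frac{e\sqrt2\,n}G\le\frac{4n}G.$$
The factor $G$ cancels, and Jensen's inequality gives
$$\mathbb E_\xi\sup_{u\in\mathcal F_\theta}\langle\bar\xi,u\rangle\le A\sqrt{5n}.\tag{4.5}$$

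*Step 2: symmetrization.* Define
$$S=\max_{\theta\in\Theta}\Big\{\sup_{u\in\mathcal F_\theta}\big(\mathcal L_2(u)-\mathcal L_1(u)\big)-\frac{9A_\theta}{\sqrt n}\Big\}.$$
Exchange the observations $i$ and $m+i$ whenever $\xi_i=-1$. This preserves the law of the sample. By (K3), it permutes the coordinates of each $\mathcal F_\theta$ in the same way. Hence $S$ has the law of $\max_\theta\{S_\theta(\xi)-9A_\theta/\sqrt n\}$, where
$$S_\theta(\xi)=\sup_{u\in\mathcal F_\theta}\frac1m\sum_{i=1}^m\xi_i\big(\ell(Z_{m+i},u_{m+i})-\ell(Z_i,u_i)\big).$$
We split this supremum into two and apply Lemma 2(a) and (4.5) to each part:
$$\mathbb E_\xi S_\theta(\xi)\le\frac2mA_\theta\sqrt{5n}\le\frac{9A_\theta}{\sqrt n}.$$
Changing one sign changes $S_\theta$ by at most $2/m$. Lemma 2(b) then yields
$$\mathbb ES\le\sqrt{2\log|\Theta|/m}=2\sqrt{\log|\Theta|/n}.$$

*Step 3: conclusion.* Let $\theta$ and $g$ be as in the statement, and let $\mathbf g=(g(W_i))_i$. On $\mathcal E$, Proposition 4 and (2.5) give
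$$\mathcal L_2(\hat g_{\hat\theta})\le\mathcal L_1(\hat g_{\hat\theta})+\frac{9A_{\hat\theta}}{\sqrt n}+S\le\mathcal L_1(\mathbf g)+\frac2n+\frac{9A_\theta}{\sqrt n}+S.$$
The left side is always at most $1$. The right side is always at least $-1$, by the definition of $S$. So the inequality holds everywhere once $2\cdot\mathbf 1_{\mathcal E^c}$ is added on the right. Taking expectations gives the announced bound for $\mathbb E\,\mathcal L_2(\hat g_{\hat\theta})$.

It remains to identify this quantity. Replacing $(W_\iota,Z_\iota)$ by $(W,Z)$ gives an i.i.d. sample that is independent of $\iota$. The computation of $\hat g_{\hat\theta}$ from this sample uses neither $\iota$ nor the labels of the second half. Hence
$$\mathbb E\,\ell(Z,\hat\eta(W))=\mathbb E\,\ell\big(Z_\iota,(\hat g_{\hat\theta})_\iota\big)=\mathbb E\,\mathcal L_2(\hat g_{\hat\theta}).\qquad∎$$

### 4.7 Proof of Theorem 2

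Take $W=X$ and $\ell(z,u)=(1-zu)/2$. We use a single model, with $k=r$ and $J=0$, so that $G=2n^{2\gamma}$. The cubes $C$ are replaced by the $H=2^{\lceil r/2\rceil}$ possible values of $x_b$, and $\psi=1$. With $\mu=(1+G\Lambda H^{-1/2})^{-1}$ and $\beta_C=(1+Hn_C/n)^{-1}$, set
$$P_a(i,i')=\mathbf 1\{X_{i,a}=X_{i',a}\},\qquad Q_b(i,i')=\mu\,\beta_{X_{i,b}}\,\mathbf 1\{X_{i,b}=X_{i',b}\}.$$
The computations of Section 4.4 give diagonal entries at most $\mu\le1$, and $\|K_{ab}\|_F\le\mu nH^{-1/2}\le n/(G\Lambda)$. So the family is admissible. They also show that every $r$-junta is represented with
$$A^2=2\mu^{-1}2^r\le2^{r+1}\big(1+G\Lambda2^{-r/4}\big).$$
Let $\hat h(x)=1$ with probability $(1+\hat\eta(x))/2$, and $\hat h(x)=-1$ otherwise. Then $\mathbb P(\hat h(X)\ne Z)=\mathbb E\,\ell(Z,\hat\eta(X))$. Similarly $\mathbb P(h(X)\ne Z)=\mathbb E\,\ell(Z,h(X))$ for a junta $h$. Proposition 5 gives the risk bound.

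Building the matrices takes $O(rn^2d^{\lceil r/2\rceil})$ operations. This is $O(n^2d^{\mathsf e})$, because $\kappa>2/3$. Proposition 1 gives the rest of the cost. ∎

### 4.8 Proof of Proposition 1

The bound $\|\Delta_t\|_F\le2n$ holds whether or not the searches succeed. So the spectrum of $\Sigma_{t-1}$ lies in $[-\rho,\rho]$, with $\rho=2nT$.

For step (a), let $\pi$ be the Bernstein polynomial of degree $n\rho^2$ of the function $u\mapsto\max(u,0)$ on $[-\rho,\rho]$. On this interval it is nonnegative and within $n^{-1/2}$ of that function. Thus $\Gamma_t=\pi(\Sigma_{t-1})$ is suitable, and it is computed in $\mathrm{poly}(n)$ operations.

Step (c) minimizes over a cube a convex function whose Lipschitz constant is polynomial in $n$. Projected subgradient descent reaches the accuracy $1/n$ in $\mathrm{poly}(n)$ operations.

For step (b), the product form (2.3) gives $\langle\Gamma_t,K^\circ_{ab}\rangle=\langle u_a,v_b\rangle$, where
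$$u_a=\big(\Gamma^\circ_t(i,i')P_a^j(i,i')\big)_{j,i,i'},\qquad v_b=\big(Q_b^j(i,i')\big)_{j,i,i'}.$$
These vectors have dimension $p=(J+1)n^2$, and $G=2p^\gamma$. So Lemma 3 delivers (2.4). We apply it with some $\kappa'\in(\kappa(\gamma),\kappa)$. Since $2\kappa'>1$,
$$|\mathcal B||\mathcal A|^{2\kappa'-1}\le d^{\lceil r/2\rceil+(2\kappa'-1)\lfloor r/2\rfloor}=d^{\mathsf e}\,d^{-2(\kappa-\kappa')\lfloor r/2\rfloor}.$$
The logarithmic factor in Lemma 3 is $O(r\log d+\log n)$, and $r\log d$ is absorbed by the last factor above. There are $9n^3$ iterations, which gives the result. ∎

### 4.9 Proof of Proposition 2

We adapt the reduction of Pătraşcu and Williams (2010) for dominating sets. Suppose that such an algorithm exists. Take an $l$-SAT formula on $v$ variables, with $v$ a multiple of $r$, and split the variables into $r$ groups of equal size. A covariate is a pair formed by a group and an assignment of its variables. Thus $d=r2^{v/r}$.

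Let $P_X$ be uniform on the following list of $N=O(v^l)$ points of $\{0,1\}^d$:

- for each clause, the indicator of the covariates that satisfy it;
- for each group, the indicator of the covariates of this group;
- the point $0$.

Let $Y$ have density $\frac32-y$ at the last point, and density $\frac12+y$ at all the others. These laws are easy to simulate digit by digit. The second is an equal mixture of a uniform variable and the maximum of two uniform variables, and the first is its reflection.

Say that a set of covariates *covers* if each point of the list, except the last, has a coordinate equal to 1 in this set. A set of at most $r$ covariates covers if and only if it contains one covariate of each group and these form a satisfying assignment.

Assume that the formula is satisfiable, and let $\mathcal R$ be a covering set of size $r$. A version of the conditional density is
$$f(x,y)=1+\Big(1-2\prod_{j\in\mathcal R}(1-x_j)\Big)\Big(y-\frac12\Big).$$
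It belongs to $\mathcal C(r,s,L,M)$ for $L$ large enough. If $\hat{\mathcal R}$ does not cover, then two points of the list with different conditional laws have the same restriction to $\hat{\mathcal R}$. In that case
$$\inf_g\|f-g(x_{\hat{\mathcal R}},y)\|^2\ge\frac1{2N}\int_0^1(2y-1)^2dy=\frac1{6N}.$$

Run the algorithm on $n=2\lceil d^\delta\rceil$ simulated observations, where $\delta=\min(\varepsilon/(2C),1/2)$, and stop it at its time bound. For large $v$ we have $d\le n^{\log n}$. If the formula is satisfiable, Markov's inequality shows that $\hat{\mathcal R}$ covers with probability $1-O(Nn^{-c})$, which tends to 1. If it is not, $\hat{\mathcal R}$ never covers.

Checking whether $\hat{\mathcal R}$ covers therefore decides satisfiability, in time $(d^{r-\varepsilon/2}+d^{3/2})\,\mathrm{poly}(v)$. Since $r\ge2$, this is $O(2^{(1-\varepsilon')v})$ for some $\varepsilon'>0$ that does not depend on $l$. This contradicts SETH. ∎

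## 5 Appendix

### 5.1 Lemmas

In the first two lemmas, $\xi_1,\dots,\xi_m$ are independent uniform signs.

**Lemma 1** (Bonami's inequality; O'Donnell, 2014, Chapter 9). *If $\zeta$ is a polynomial of degree at most 2 in $\xi$, then $(\mathbb E|\zeta|^u)^{1/u}\le(u-1)(\mathbb E\zeta^2)^{1/2}$ for every real $u\ge2$.*

**Lemma 2** (contraction and bounded differences; Boucheron et al., 2013, Chapters 2, 6 and 11).

*(a) If $\mathcal F\subset[-1,1]^m$ and the functions $\phi_i$ are 1-Lipschitz, then*
$$\mathbb E\sup_{u\in\mathcal F}\sum_i\xi_i\phi_i(u_i)\le\mathbb E\sup_{u\in\mathcal F}\sum_i\xi_iu_i.$$

*(b) If each of the functions $S_\theta(\xi)$, $\theta\in\Theta$, changes by at most $2/m$ when one sign is changed, then*
$$\mathbb E\max_\theta(S_\theta-\mathbb ES_\theta)\le\sqrt{2\log|\Theta|/m}.$$

The next lemma uses the tensor powers and signed aggregation of Valiant (2015), with the fast aggregation of Karppa et al. (2018). Their statements concern Boolean vectors with few large inner products. We need arbitrary real vectors, so we include a proof.

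**Lemma 3** (approximate search). *Let $\gamma\in(0,1/2)$, $\kappa'>\kappa(\gamma)$, $\delta\in(0,1)$ and $p\ge2$. Let $(u_a)_{a\in\mathcal A}$ and $(v_b)_{b\in\mathcal B}$ be vectors of $\mathbb R^p$, with $|\mathcal B|$ a multiple of $|\mathcal A|$. There is a randomized algorithm that uses at most*
$$C_{\gamma,\kappa'}\,p^4\,|\mathcal B||\mathcal A|^{2\kappa'-1}\log(2|\mathcal B|/\delta)$$
*operations and, with probability at least $1-\delta$, returns a pair $(\hat a,\hat b)$ such that*
$$2p^\gamma|\langle u_{\hat a},v_{\hat b}\rangle|\ge\max_{a,b}|\langle u_a,v_b\rangle|.$$

### 5.2 Proof of Lemma 3

We can split $\mathcal B$ into batches of size $|\mathcal A|$, treat each batch with failure probability $\delta/|\mathcal B|$, and keep the best pair. So we assume $|\mathcal A|=|\mathcal B|$. Write $z_{ab}=\langle u_a,v_b\rangle$.

Choose $(\varrho,\chi)\in\{(\alpha,2),(1,\omega)\}$ such that $\kappa(\gamma)=\chi/(2+2\varrho\gamma)$, and let $R=|\mathcal A|^{1/(1+\varrho\gamma)}$. Let $\tau$ be the smallest positive even integer with $p^\tau\ge R^\varrho$. Then $p^\tau\le p^2R^\varrho$. Split each of $\mathcal A$ and $\mathcal B$ into at most $\lceil R\rceil$ groups of size at most
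$$m=\lceil R^{\varrho\gamma}\rceil\le2p^{\gamma\tau}\le2p^{\tau/2}.$$

Draw independent uniform signs $\sigma_a$ and $\sigma'_b$. For groups $\mathsf A\subset\mathcal A$ and $\mathsf B\subset\mathcal B$, compute
$$\zeta_{\mathsf{AB}}=\Big\langle\sum_{a\in\mathsf A}\sigma_au_a^{\otimes\tau},\ \sum_{b\in\mathsf B}\sigma'_bv_b^{\otimes\tau}\Big\rangle=\sum_{a\in\mathsf A,\,b\in\mathsf B}\sigma_a\sigma_b'\,z_{ab}^\tau.$$

*Correctness.* We have $E_{\mathsf{AB}}:=\mathbb E\zeta_{\mathsf{AB}}^2=\sum_{\mathsf A\times\mathsf B}z_{ab}^{2\tau}$. Lemma 1 gives $\mathbb E\zeta_{\mathsf{AB}}^4\le81E_{\mathsf{AB}}^2$. By Chebyshev's inequality, the mean of $1296$ independent copies of $\zeta_{\mathsf{AB}}^2$ lies in $[\frac12E_{\mathsf{AB}},\frac32E_{\mathsf{AB}}]$ with probability at least $3/4$. Take the median of $O(\log(2|\mathcal A|/\delta))$ such means. With probability at least $1-\delta$, this median lies in that interval for all pairs of groups simultaneously.

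Select the pair of groups with the largest median. Return the pair $(\hat a,\hat b)$ that maximizes $|z_{ab}|$ within it. On the above event,
$$m^2z_{\hat a\hat b}^{2\tau}\ge\frac13\max_{\mathsf A,\mathsf B}E_{\mathsf{AB}}\ge\frac13\max_{a,b}z_{ab}^{2\tau}.$$
The approximation factor is therefore at most $(3m^2)^{1/(2\tau)}\le12^{1/4}p^\gamma\le2p^\gamma$.

*Cost.* Fix $\varepsilon\in(0,1)$. Arranged as a square matrix, the sum $\sum_{a\in\mathsf A}\sigma_au_a^{\otimes\tau}$ equals $\sum_{a\in\mathsf A}\sigma_au_a^{\otimes\tau/2}(u_a^{\otimes\tau/2})^\top$. This is the product of a $p^{\tau/2}\times m$ matrix and an $m\times p^{\tau/2}$ matrix, with $m\le2p^{\tau/2}$. Forming and multiplying them costs $O(p^{\tau(\omega+\varepsilon)/2})$. Over all groups of $\mathcal A$ and $\mathcal B$, the cost is $O(p^4R^{1+\varrho\omega/2+\varepsilon})$. For both choices of $(\varrho,\chi)$ we have $1+\varrho\omega/2\le\chi$.

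The numbers $\zeta_{\mathsf{AB}}$ are the entries of the product of an $\lceil R\rceil\times p^\tau$ matrix and a $p^\tau\times\lceil R\rceil$ matrix. Cutting the inner dimension into $p^2$ pieces of size at most $\lceil R^\varrho\rceil$, we compute this product in $O(p^2R^{\chi+\varepsilon})$ operations. The final inspection costs $O(m^2p)=O(p^3R^\varrho)$.

The total is $O(p^4R^{\chi+\varepsilon}\log(2|\mathcal A|/\delta))$. Since $R^\chi=|\mathcal A|^{2\kappa(\gamma)}$, the result follows by taking $\varepsilon$ small enough. ∎
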